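\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Kop}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the one-side Liouville Theorem]
{A short proof of the one-side Liouville Theorem\\
for hypoelliptic Ornstein--Uhlenbeck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kogoj, Lanconelli and Tralli proved that the non-negative entire solutions to a
hypoelliptic Ornstein--Uhlenbeck equation are constant when the drift matrix has
imaginary spectrum. We give a short, self-contained proof of this theorem, and of
the Liouville theorem at ``$t=-\infty$'' and the Harnack inequality behind it. We
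write a non-negative solution as a Gaussian average of its past values, and compare
two Gaussians. The argument only needs the eigenvalues of the drift to have
non-positive real part, so it answers the question of Priola and Zabczyk in full.
\end{abstract}

\maketitle

\section{Introduction and main results}

Given two real $N\times N$ matrices $A=A^T\ge 0$ and $B$, consider in $\R^N$ the
Ornstein--Uhlenbeck operator
\begin{equation}\label{Lop}
\Lop:=\tr\left(AD^2\right)+\langle Bx,D\rangle ,
\end{equation}
where $D$ is the gradient and $D^2$ the Hessian. Our standing assumption is that
$\Lop$ is \emph{hypoelliptic}. We use this only in the equivalent form
(see \cite{Hor,LP})
\begin{equation}\label{hyp}
C(t):=\int_0^t e^{-\sigma B}Ae^{-\sigma B^T}\,d\sigma>0\qquad\mbox{for all }t>0 .
\end{equation}
The operator is said to have the \emph{one-side Liouville property} when every
smooth solution to $\Lop v=0$ in $\R^N$ with $\inf v>-\infty$ is constant.

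By a theorem of Priola and Zabczyk \cite{PZ}, all the \emph{bounded} entire
solutions are constant exactly when the spectrum $\sigma(B)$ of $B$ satisfies
\begin{equation}\label{spec}
\mathrm{Re}(\lambda)\le 0\qquad\mbox{for all }\lambda\in\sigma(B).
\end{equation}
In \cite{PZq} they asked:
\begin{itemize}
\item[(Q)] Is \eqref{spec} sufficient for the one-side Liouville property as well?
\end{itemize}
The answer is known to be affirmative in the following situations.
\begin{itemize}
\item[(I)] $\Lop$ is homogeneous under a group of dilations
(Kogoj and Lanconelli \cite{KL}).
\item[(II)] $A>0$ and $\sup_{t\in\R}\|e^{tB}\|<\infty$
(Kogoj, Lanconelli and Priola \cite[Theorem 1.1]{KLP}).
\item[(III)] The diffusion generated by $\Lop$ is recurrent
(see \cite[Theorem 6.1]{KLP}).
\item[(IV)] $\sigma(B)\subseteq i\R$
(Kogoj, Lanconelli and Tralli \cite[Theorem 1.1]{KLT}). This includes (I) and (II).
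\end{itemize}
Under \eqref{spec}, Priola \cite{P} treated non-negative solutions of sublinear
growth and, when $A>0$, of exponential growth. The survey \cite{KLT2} describes the
general question as open, and we know of no later solution.

The proof of (IV) in \cite{KLT} uses Mean Value formulas on level sets of the
fundamental solution. Comparing two such formulas takes an inclusion between the
level sets and bounds for their kernels. These rest on precise large-time estimates
for $C(t)$, obtained from the Jordan form of $B$ and from oscillatory integrals.
Our aim is to prove (IV) with none of these tools. The proof covers \eqref{spec} at
no extra cost, so we state the result in that generality.

\begin{theorem}\label{main}
Assume \eqref{hyp} and \eqref{spec}. Then $\Lop$ has the one-side Liouville
property. In particular, this holds for every hypoelliptic $\Lop$ with
$\sigma(B)\subseteq i\R$.
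\end{theorem}

Following \cite{KLP,KLT}, we obtain it from a statement about the Kolmogorov
operator
$$\Kop:=\Lop-\partial_t .$$
For $\sigma(B)\subseteq i\R$ and $T=+\infty$, that statement is
\cite[Theorem 1.2]{KLT}.

\begin{theorem}\label{ancient}
Assume \eqref{hyp} and \eqref{spec}. Let $-\infty<T\le+\infty$, and let $u$ be a
smooth solution to $\Kop u=0$ in $S_T:=\R^N\times(-\infty,T)$ which is bounded
below. Then
$$\lim_{t\to-\infty}u(x,t)=\inf_{S_T}u\qquad\mbox{for all }x\in\R^N .$$
\end{theorem}

The first theorem follows at once from the second.

\begin{proof}[Proof of Theorem \ref{main}]
If $\Lop v=0$ and $\inf v>-\infty$, Theorem \ref{ancient} applies to
$u(x,t):=v(x)$. It gives $v(x)=\inf v$ for all $x$.
\end{proof}

Our proof of Theorem \ref{ancient} averages over whole hyperplanes
$\{t=\mathrm{const}\}$ instead of level sets. Two averages then have the same
domain and Gaussian kernels, and the best constant comparing the kernels is
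explicit. Sending the hyperplane to $t=-\infty$ gives a global Harnack inequality.

We need three lemmas. We prove each from scratch, but each has a history.
Lemma \ref{matrix} contains the fact that \eqref{spec} implies $C(t)^{-1}\to0$.
This is the ``null controllability with vanishing energy'' of Priola and Zabczyk
\cite{PZnull}. We derive it from the polynomial growth of a determinant, reversing
the direction of \cite[Corollary 3.3]{KLT}, where the determinant is controlled by
$C(t)^{-1}$. Lemma \ref{mean} is a representation theorem of Widder's type
\cite{W}; see \cite{Pol,KPP} for results of this kind for degenerate equations, and
\cite{P} for stationary solutions of exponential growth. We prove it by the usual
cut-off argument for conservation of mass in a Fokker--Planck equation.
Lemma \ref{kernel} is the kernel form of the sharp Harnack inequality of Carciola,
Pascucci and Polidoro \cite{CPP} (see also \cite{PP}), who follow the method of Li
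and Yau. Our proof of it needs neither a gradient estimate nor an optimal path.
Finally, the passage from a Harnack inequality to the limit at $t=-\infty$ is
adapted from \cite{KLP,KLT}. What we contribute are the short proofs, and the
observation that these three facts together settle (Q).

Section \ref{secPre} recalls the Gaussian kernel of $\Kop$. The three lemmas occupy
Sections \ref{secMatrix}, \ref{secMean} and \ref{secKernel}, and they are combined
in Section \ref{secProof}.

\section{Preliminaries and notations}\label{secPre}

For $s>0$ let
$$Q(s):=\int_0^s e^{\sigma B}Ae^{\sigma B^T}\,d\sigma=e^{sB}C(s)e^{sB^T}.$$
Both $C(s)$ and $Q(s)$ are positive definite and non-decreasing in $s$, so their
inverses are non-increasing. Splitting the integral at $s$ gives, for $s,\tau>0$,
\begin{equation}\label{split}
Q(s+\tau)=Q(s)+e^{sB}Q(\tau)e^{sB^T}=e^{sB}\big(C(s)+Q(\tau)\big)e^{sB^T}.
\end{equation}
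For $x,y\in\R^N$ and $s>0$ put
$$
d_s(x,y):=\big\langle Q(s)^{-1}(y-e^{sB}x),\,y-e^{sB}x\big\rangle,\qquad
p_s(x,y):=\frac{e^{-d_s(x,y)/4}}{\sqrt{(4\pi)^N\det Q(s)}} .
$$
The function $p$ is the classical fundamental solution of $\Kop$ (see
\cite{Hor,LP}). It satisfies
\begin{equation}\label{eqs}
\partial_sp=\Lop_xp=\Lop^*_yp,\qquad\mbox{where }
\Lop^*\varphi:=\tr(AD^2\varphi)-\dive(\varphi\,By).
\end{equation}
Both equations can be checked on the Fourier transform
$$\int_{\R^N} e^{i\langle\xi,y\rangle}p_s(x,y)\,dy
=e^{i\langle e^{sB}x,\xi\rangle-\langle Q(s)\xi,\xi\rangle},$$
using $Q'(s)=e^{sB}Ae^{sB^T}=A+BQ(s)+Q(s)B^T$.

If $f$ is continuous and non-negative, we write
\begin{equation}\label{mehler}
P_sf(x):=\int_{\R^N}p_s(x,y)f(y)\,dy
=(4\pi)^{-\frac N2}\int_{\R^N}f\big(e^{sB}x+Q(s)^{\frac12}\eta\big)\,
e^{-\frac{|\eta|^2}{4}}\,d\eta .
\end{equation}
Suppose that $f$ also has compact support. By \eqref{eqs}, the function
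$(x,s)\mapsto P_sf(x)$ is a smooth solution to $\Kop w=0$ for $s>0$. By dominated
convergence in the last integral, it extends continuously to $s=0$ with value $f$,
and it tends to $0$ as $|x|\to\infty$, uniformly for bounded $s$.

\section{Matrix algebra}\label{secMatrix}

The spectral assumption enters only here, and only through the fact that
$\|e^{sB}\|$ grows at most polynomially as $s\to+\infty$.

\begin{lemma}\label{matrix}
Assume \eqref{spec}, and fix $\tau>0$. As $s\to+\infty$,
$$C(s)^{-1}\to0\qquad\mbox{and}\qquad\frac{\det Q(s+\tau)}{\det Q(s)}\to1 .$$
\end{lemma}

\begin{proof}
By \eqref{split},
\begin{equation}\label{ratio}
\frac{\det Q(s+\tau)}{\det Q(s)}=\det\big(I+C(s)^{-1}Q(\tau)\big),
\end{equation}
so the second limit follows from the first. The function $\tr C(s)^{-1}$ decreases
to some $\delta\ge0$, and we must show that $\delta=0$. Let $\mu>0$ be the smallest
eigenvalue of $Q(1)$. The matrix $C(s)^{-1}Q(1)$ is a product of two positive
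definite matrices, so its eigenvalues are positive. Hence \eqref{ratio} yields
$$\frac{\det Q(s+1)}{\det Q(s)}\ge1+\tr\big(C(s)^{-1}Q(1)\big)\ge1+\mu\delta
\qquad\mbox{for all }s>0.$$
Thus $\det Q(n+1)\ge(1+\mu\delta)^n\det Q(1)$ for every integer $n\geq 1$. But by
\eqref{spec} the entries of $Q(s)$, and so its determinant, grow at most
polynomially. Therefore $\delta=0$.
\end{proof}

\section{Mean Value formula on hyperplanes}\label{secMean}

The next lemma requires no growth condition on the solution.

\begin{lemma}\label{mean}
Let $u\ge0$ be a smooth solution to $\Kop u=0$ in $S_T$. For all $(x,t)\in S_T$ and
$s>0$,
\begin{equation}\label{mvf}
u(x,t)=\int_{\R^N}p_s(x,y)\,u(y,t-s)\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Fix $(x,t)$, and call $m(s)\in[0,+\infty]$ the right-hand side of \eqref{mvf}.
Choose a smooth $\chi:\R^N\to[0,1]$ equal to $1$ for $|y|\le1$ and to $0$ for
$|y|\ge2$. For $R\ge1$ set
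$$\chi_R(y):=\chi(y/R),\qquad
m_R(s):=\int_{\R^N}\chi_R(y)\,p_s(x,y)\,u(y,t-s)\,dy .$$
Since $u\ge0$, we have $m_R(s)\to m(s)$ as $R\to\infty$.

\smallskip
\emph{Step 1: $m(s)\le u(x,t)$.} This is the weak maximum principle. Fix $s$, $R$
and $\varepsilon>0$, let $f:=\chi_R\,u(\cdot,t-s)$, and consider on
$\R^N\times[0,s]$ the continuous function
$$h(y,\sigma):=u(y,t-s+\sigma)-P_\sigma f(y)+\varepsilon\sigma .$$
We have $h(\cdot,0)\ge0$, and $\liminf_{|y|\to\infty}h\ge0$ uniformly in $\sigma$.
If $h$ took a negative value, it would attain its minimum at a point with
$\sigma>0$. There $Dh=0$, $D^2h\ge0$ and $\partial_\sigma h\le0$, which contradicts
$(\Lop-\partial_\sigma)h=-\varepsilon$. So $h(x,s)\ge0$, that is,
$m_R(s)\le u(x,t)+\varepsilon s$. Now let $\varepsilon\to0$ and $R\to\infty$.

\smallskip
\emph{Step 2: $m$ is constant.} Write $p=p_s(x,y)$ and $u=u(y,t-s)$, and let all
space derivatives act on $y$. By \eqref{eqs}, the equation $\Kop u=0$ and an
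integration by parts,
$$
m_R'(s)=\int_{\R^N}\chi_R\,(u\,\Lop^*p-p\,\Lop u)\,dy
=\int_{\R^N}u\,\big(\chi_R\,\Lop^*p-\Lop^*(\chi_R\,p)\big)\,dy
=\int_{\R^N}u\,p\,g_R\,dy .
$$
Here, since $2Dp=-p\,Q(s)^{-1}(y-e^{sB}x)$,
$$g_R=\big\langle By+AQ(s)^{-1}(y-e^{sB}x),\,D\chi_R\big\rangle-\tr(AD^2\chi_R).$$
Fix $0<a<b$. The function $g_R$ vanishes unless $R\le|y|\le2R$. On that annulus,
for $s\in[a,b]$, the vector paired with $D\chi_R$ is $O(R)$, while
$D\chi_R=O(R^{-1})$ and $D^2\chi_R=O(R^{-2})$. So $|g_R|\le c$, with $c$
independent of $R\geq1$ and $s\in[a,b]$, and
$$|m_R(b)-m_R(a)|\le c\int_a^b\!\!\int_{|y|\ge R}u\,p\,dy\,ds .$$
By Step 1, $u\,p$ is integrable on $\R^N\times[a,b]$. The right-hand side therefore
tends to $0$ as $R\to\infty$, and $m(a)=m(b)$.

\smallskip
Finally, Fatou's lemma in the last integral of \eqref{mehler}, with
$f=u(\cdot,t-s)$, gives $\liminf_{s\to0^+}m(s)\ge u(x,t)$. With Steps 1 and 2, this
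shows that $m\equiv u(x,t)$.
\end{proof}

\section{Kernel comparison}\label{secKernel}

\begin{lemma}\label{kernel}
For all $x_0,x,y\in\R^N$ and $s,\tau>0$,
$$p_s(x,y)\le\left(\frac{\det Q(s+\tau)}{\det Q(s)}\right)^{\frac12}
e^{d_\tau(x_0,x)/4}\;p_{s+\tau}(x_0,y).$$
\end{lemma}

\begin{proof}
By the definition of $p$, the claim is equivalent to
\begin{equation}\label{triangle}
d_{s+\tau}(x_0,y)\le d_s(x,y)+d_\tau(x_0,x).
\end{equation}
For a symmetric matrix $M>0$ one has
$\langle M^{-1}v,v\rangle=\max_\xi\{2\langle v,\xi\rangle-\langle M\xi,\xi\rangle\}$.
The maximum of a sum is at most the sum of the maxima, so for $M_1,M_2>0$
$$\big\langle(M_1+M_2)^{-1}(v_1+v_2),v_1+v_2\big\rangle
\le\langle M_1^{-1}v_1,v_1\rangle+\langle M_2^{-1}v_2,v_2\rangle .$$
Take
$$M_1=Q(s),\quad v_1=y-e^{sB}x,\qquad
M_2=e^{sB}Q(\tau)e^{sB^T},\quad v_2=e^{sB}(x-e^{\tau B}x_0).$$
Then $M_1+M_2=Q(s+\tau)$ by \eqref{split}, and $v_1+v_2=y-e^{(s+\tau)B}x_0$. The
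three quadratic forms are thus the three terms of \eqref{triangle}.
\end{proof}

\section{Proof of Theorem \ref{ancient}}\label{secProof}

Let first $u$ be any non-negative smooth solution to $\Kop u=0$ in $S_T$. Take
$x,x_0\in\R^N$ and $t<t_0<T$, and put $\tau:=t_0-t$. Multiply the inequality of
Lemma \ref{kernel} by $u(y,t-s)=u(y,t_0-(s+\tau))$ and integrate in $y$. Using
Lemma \ref{mean} on both sides, we get
$$u(x,t)\le\left(\frac{\det Q(s+\tau)}{\det Q(s)}\right)^{\frac12}
e^{d_\tau(x_0,x)/4}\,u(x_0,t_0)\qquad\mbox{for all }s>0 .$$
Let $s\to+\infty$. By Lemma \ref{matrix},
\begin{equation}\label{harnack}
u(x,t)\le e^{d_{\tau}(x_0,x)/4}\,u(x_0,t_0),\qquad\tau=t_0-t .
\end{equation}
Since $e^{\tau B^T}Q(\tau)^{-1}e^{\tau B}=C(\tau)^{-1}$, and
$Q(\tau)^{-1}\le Q(1)^{-1}$ for $\tau\ge1$, we have
$$d_\tau(x_0,x)\le2\langle Q(1)^{-1}x,x\rangle+2\langle C(\tau)^{-1}x_0,x_0\rangle
\qquad\mbox{for }\tau\ge1 .$$
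The last term tends to $0$ as $\tau\to+\infty$, again by Lemma \ref{matrix}. Hence
\begin{equation}\label{limsup}
\limsup_{t\to-\infty}u(x,t)\le e^{\langle Q(1)^{-1}x,x\rangle/2}\,u(x_0,t_0)
\qquad\mbox{for all }(x_0,t_0)\in S_T .
\end{equation}

Now let $u$ be as in Theorem \ref{ancient}. After subtracting a constant, we may
assume that $\inf_{S_T}u=0$. The exponential factor in \eqref{limsup} does not
depend on $(x_0,t_0)$. Taking the infimum over this point gives
$\limsup_{t\to-\infty}u(x,t)\le0$. Since $u\ge0$, the theorem is proved. \qed

\begin{remark}[{\bf Harnack inequality}]
The paraboloid with vertex $z_0=(x_0,t_0)$ used in \cite{KLT} is, in our notations,
$$\mathcal P_{z_0}=\{(x,t)\,:\,t<t_0,\ d_{t_0-t}(x_0,x)<1\}.$$
Under \eqref{hyp} and \eqref{spec}, inequality \eqref{harnack} shows that every
non-negative smooth solution to $\Kop u=0$ in $S_T$ satisfies
$$u(z)\le e^{1/4}\,u(z_0)\qquad\mbox{for all }z_0\in S_T\mbox{ and }
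z\in\mathcal P_{z_0}.$$
This recovers the Harnack inequality of \cite[Remark 7.1]{KLT}, with a universal
constant and without the restriction $t\le t_0-1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CPP} A. Carciola, A. Pascucci, S. Polidoro,
\textit{Harnack inequality and no-arbitrage bounds for self-financing portfolios}.
Bol. Soc. Esp. Mat. Apl. SeMA 49 (2009); preprint at
\url{https://amsacta.unibo.it/id/eprint/2572/}

\bibitem{Hor} L. H\"ormander,
\textit{Hypoelliptic second order differential equations}.
Acta Math. 119 (1967), 147--171

\bibitem{KL} A.E. Kogoj, E. Lanconelli,
\textit{An invariant Harnack inequality for a class of hypoelliptic ultraparabolic
equations}. Mediterr. J. Math. 1 (2004), 51--80

\bibitem{KLP} A.E. Kogoj, E. Lanconelli, E. Priola,
\textit{Harnack inequality and Liouville-type theorems for Ornstein--Uhlenbeck and
Kolmogorov operators}. Math. Eng. 2 (2020); arXiv:2002.04718

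\bibitem{KLT} A.E. Kogoj, E. Lanconelli, G. Tralli,
\textit{One-side Liouville Theorem for hypoelliptic Ornstein--Uhlenbeck operators
having drifts with imaginary spectrum}. arXiv:2504.13673 (2025)

\bibitem{KLT2} A.E. Kogoj, E. Lanconelli, G. Tralli,
\textit{On a long standing conjecture: positive Liouville Theorem for hypoelliptic
Ornstein--Uhlenbeck operators}. Bruno Pini Math. Anal. Semin. (2025),
doi:10.60923/issn.2240-2829/23493

\bibitem{KPP} A.E. Kogoj, Y. Pinchover, S. Polidoro,
\textit{On Liouville-type theorems and the uniqueness of the positive Cauchy problem
for a class of hypoelliptic operators}. J. Evol. Equ. 16 (2016), 905--943

\bibitem{LP} E. Lanconelli, S. Polidoro,
\textit{On a class of hypoelliptic evolution operators}.
Rend. Sem. Mat. Univ. Pol. Torino 52 (1994), 29--63

\bibitem{PP} A. Pascucci, S. Polidoro,
\textit{On the Harnack inequality for a class of hypoelliptic evolution equations}.
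Trans. Amer. Math. Soc. 356 (2004), 4383--4394

\bibitem{Pol} S. Polidoro,
\textit{Uniqueness and representation theorems for solutions of
Kolmogorov--Fokker--Planck equations}. Rend. Mat. Appl. (7) 15 (1995), 535--560

\bibitem{P} E. Priola,
\textit{One-side Liouville theorems under an exponential growth condition for
Kolmogorov operators}. Anal. Geom. Metr. Spaces 12 (2024), Paper No. 20240013

\bibitem{PZnull} E. Priola, J. Zabczyk,
\textit{Null controllability with vanishing energy}.
SIAM J. Control Optim. 42 (2003), 1013--1032

\bibitem{PZ} E. Priola, J. Zabczyk,
\textit{Liouville theorems for non-local operators}.
J. Funct. Anal. 216 (2004), 455--490

\bibitem{PZq} E. Priola, J. Zabczyk,
\textit{Harmonic functions for generalized Mehler semigroups}, in ``Stochastic
partial differential equations and applications VII''.
Lect. Notes Pure Appl. Math. 245 (2006), 243--256

\bibitem{W} D.V. Widder,
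\textit{Positive temperatures on an infinite rod}.
Trans. Amer. Math. Soc. 55 (1944), 85--95

\end{thebibliography}

\end{document}
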